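\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\title[Rectangular spherical integrals for general $\beta$]{Rectangular spherical integrals beyond the real, complex and quaternionic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dop}{\mathsf{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newenvironment{pr}{\noindent {\it Proof. }}{\hfill$\square$\medskip}

\begin{document}

\begin{abstract}
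The spherical integral of $n\times m$ matrices extends from $\beta=1,2,4$ to other values of $\beta$, as a Bessel function of type $B$. It has been conjectured that a product of two such functions is a probability mixture of functions of the same kind, so that ``$\beta$-matrices'' can be added. We prove this for every positive integer $\beta$ and all sizes, when one of the two matrices has rank at most two. In the Hermitian case, we prove it when one of them has at most two positive and two negative eigenvalues. We then determine all $\beta,n,m$ for which the spectra of all linear combinations of independent Gaussian $\beta$-matrices can be defined jointly. For $n\geq 3$ this forces $\beta\in\{1,2,4\}$, whereas for $n=m=2$ the possible values are $1,2,3,4,5,8$. This classification is carried out for all finite reflection groups.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the identity
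\begin{equation}\label{prod}
J(a,x)\,J(b,x)=\int J(c,x)\,\ud\mu_{a,b}(c).
\end{equation}
Here $J(a,x)=\E\{\exp\Re\Tr(X^*UAV)\}$, where $A,X$ are $n\times m$ matrices with singular values $a,x$, and $U,V$ are independent Haar-distributed orthogonal, unitary or symplectic matrices ($\beta=1,2,4$). The measure $\mu_{a,b}$ is the law of the singular values of $A+UBV$.

We start from the work of Benaych-Georges \cite{bg11}. Following Guionnet and Ma\"\i da \cite{gm05}, he proved that when $x$ has rank one, $\frac1n\log J$ converges, after rescaling, to a function expressed with the rectangular $R$-transform. The additivity of this transform is thus the large-dimensional form of \eqref{prod}. The asymptotics for $x$ of full rank were found by Guionnet and Huang \cite{gh}.

Dunkl's theory defines $J$ for other values of $\beta$, where there are no matrices, and \eqref{prod} then becomes the definition of the sum. The question is whether $\mu_{a,b}$ is still a probability measure. This was conjectured by R\"osler \cite{r03}. In random matrix theory, it appears in \cite{gma,bcg} for Hermitian matrices and in \cite{xu} for rectangular ones, and it is related to a conjecture of Stanley on Jack polynomials \cite{st}. R\"osler proved the positivity of radial translations \cite{r03}, and that of \eqref{prod} for $\beta=1,2,4$ and large real $m$ \cite{r07}; see the survey \cite{rv}. Hermitian summands of rank one are covered by the Dixon--Anderson integral \cite{fr}. Mergny \cite{me} recently proved the high temperature limit of the Hermitian conjecture.

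Our first result is that $\mu_{a,b}$ is a probability measure for every integer $\beta\geq1$, all $n,m$ and all $a$, when $b$ has rank at most two. Its Hermitian counterpart reaches rank four. The proof replaces two rows of the matrix by a family of vectors on the light cone of $\R^{1,\beta+1}$. As in the method of Carlen, Geronimo and Loss \cite{cgl}, the decisive point is that a certain conditional expectation preserves polynomials.

Our second result concerns Edelman's proposal \cite{ed} to compute with $\beta$-matrices as if they existed (his ``ghosts''). We ask for a weak form of existence: the spectra of the linear combinations of independent Gaussian matrices should be defined on one probability space, with the right laws two by two. We show that this holds exactly for the parameters of isoparametric submanifolds. Hence, for $n\geq3$ and $\beta\notin\{1,2,4\}$, no such model lies behind the first result.

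Section \ref{main} contains the statements and says what is left open. Section \ref{prelim} gathers facts on Bessel functions and gives a criterion for \eqref{prod}. The two theorems are proved in Sections \ref{proof1} and \ref{proof2}.

\section{Main results}\label{main}

\subsection{Statements}
Let $W$ be a finite reflection group of $\R^n$, with positive roots $R_+$ and closed chamber $C$. Let $(m_\alpha)$ be $W$-invariant real multiplicities such that
$$w(a)=\prod_{\alpha\in R_+}|\langle\alpha,a\rangle|^{m_\alpha}$$
is locally integrable. Let $\A=\bigoplus_d\A_d$ be the graded algebra of real $W$-invariant polynomials, and $\gamma$ the probability measure on $C$ with density proportional to $w(a)e^{-|a|^2/2}$. We set
$$L=\Delta+\sum_{\alpha\in R_+}\frac{m_\alpha}{\langle\alpha,a\rangle}\,\partial_\alpha,\qquad D=n+\sum_{\alpha\in R_+}m_\alpha .$$
When all $m_\alpha\geq0$, we denote by $J(a,x)$ the Bessel function with multiplicities $m_\alpha/2$ (see Section \ref{prelim}). The rectangular and the Hermitian cases are
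\begin{align*}
\text{(R)}\quad& w(a)=\prod_{i}|a_i|^{\beta(m-n+1)-1}\prod_{i<j}|a_i^2-a_j^2|^\beta, && W=B_n,\quad m\geq n\text{ an integer},\\
\text{(H)}\quad& w(a)=\prod_{i<j}|a_i-a_j|^\beta, && W=S_n.
\end{align*}

\begin{Th}\label{T1}
Let $\beta$ be a positive integer and $b\in C$. In case {\rm (R)}, suppose that $n\geq2$ and that $b$ has at most two nonzero entries. In case {\rm (H)}, suppose that $n\geq4$ and that $b$ has at most two positive and at most two negative entries. Then for every $a\in C$, there is a probability measure $\mu_{a,b}$ on $\{c\in C\,;\,|c|\leq|a|+|b|\}$ such that \eqref{prod} holds for all $x\in\mathbb C^n$.
\end{Th}

For $\rho\in[-1,1]$ and $f\in\A$, let $M_\rho f(a)=(e^{(1-\rho^2)L/2}f)(\rho a)$. In cases (H) and (R), $M_{e^{-t}}$ is the transition operator of the stationary Dyson and Laguerre processes. We call {\it Gaussian field of spectra} a family of $C$-valued random variables $\La_u$, indexed by the finitely supported unit vectors $u$ of $\ell^2$, such that for all $u,v$,
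\begin{equation}\label{field}
\E[f(\La_u)f'(\La_v)]=\int f\cdot M_{\langle u,v\rangle}f'\,\ud\gamma\qquad(f,f'\in\A).
\end{equation}
For $\beta=1,2,4$, the spectra of the sums $\sum u_iG_i$ of independent standard Gaussian matrices form such a field.

Let $\delta(1),\ldots,\delta(8)$ be $1,2,4,4,8,8,8,8$, and $\delta(j+8)=16\,\delta(j)$.

\begin{Th}\label{T2}
A Gaussian field of spectra exists if and only if the $m_\alpha$ are nonnegative integers and each irreducible component of $\{\alpha\,;\,m_\alpha>0\}$ is one of the following:
\begin{enumerate}
\item $A_1$, with any multiplicity;
\item $A_2$ with multiplicity $1,2,4$ or $8$, or $G_2$ with multiplicities $(1,1)$ or $(2,2)$;
\item $B_2$, with multiplicities $m_1\leq m_2$ equal to $(2,2)$ or $(4,5)$, or such that $\delta(m_1)$ divides $m_1+m_2+1$;
\item a system of rank at least $3$ with the mirrors and multiplicities of a Riemannian symmetric space (the multiplicities of $\alpha$ and $2\alpha$ being added).
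\end{enumerate}
\end{Th}

\subsection{Particular cases}

\begin{cor}
For every positive integer $\beta$, Equation \eqref{prod} holds with a probability measure for all $a,b$ in case {\rm (R)} with $n=2$, and in case {\rm (H)} with $n=4$ or $5$.
\end{cor}

\begin{pr}
In case (H), one has $J(b+(t,\ldots,t),x)=e^{t\sum x_i}J(b,x)$. So one can subtract from $b$ its third largest entry and apply Theorem \ref{T1}.
\end{pr}

\begin{cor}
Let $\beta>0$. In case {\rm (R)}, a Gaussian field of spectra exists exactly when
$$\begin{array}{ll}
n=1: & \beta m\text{ is an integer},\\
n=m=2: & \beta\in\{1,2,3,4,5,8\},\\
n=2<m: & \beta\text{ is an integer and }\delta(\beta)\text{ divides }\beta m,\\
n\geq3: & \beta\in\{1,2,4\}.
\end{array}$$
\end{cor}

\begin{pr}
The multiplicities are $\beta$ and $\beta(m-n+1)-1$. For $n\leq2$, one reads the result from items (1) and (3). For $n\geq3$, the second multiplicity vanishes for an integer $\beta$ only if $\beta=1$. Otherwise, the tables of \cite[Chap.~X]{he} leave $\beta\in\{1,2,4\}$ and the pair $(8,1)$, which is not of the above form.
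\end{pr}

\subsection{Possible extensions of Theorem \ref{T1}}
We do not prove the positivity conjecture in full: higher ranks and non-integer $\beta$ are not covered. Our construction uses the Euclidean Jordan algebra of rank $2$ with Peirce constant $\beta$, which exists for every integer $\beta$. For rank $3$, it would require an algebra that exists only for $\beta=1,2,4,8$. So a further idea is needed to go on.

\section{Preliminaries about Bessel functions}\label{prelim}

In this section, all $m_\alpha$ are nonnegative. Let $T=(T_1,\ldots,T_n)$ be the commuting Dunkl operators. We use the following standard facts \cite{du,hk,rv}.
\begin{itemize}
\item For $p\in\A$, the operator $p(T)$ preserves $\A$, and $|T|^2=L$ on $\A$. The bilinear form $(p,q)\mapsto (p(T)q)(0)$ is positive definite on $\A$.
\item For $p\in\A_d$, seen as a multiplication operator, $d!\,p(T)=\ad(L/2)^d(p)$.
\item $J=\sum_{d\geq0}J_d$, with absolute and locally uniform convergence. Here $J_0=1$ and, for real $x$, $J_d(\cdot,x)\in\A_d$ and $p(T)J_d(\cdot,x)=p(x)J_{d-l}(\cdot,x)$ for $p\in\A_l$.
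\end{itemize}
An operator on a commutative algebra has {\it order at most $l$} if all its $(l+1)$-fold commutators with multiplication operators vanish.

\begin{lem}\label{crit}
Let $\Dop:\A\to\A$ have order at most $l$ and map each $\A_d$ into $\A_{d-l}$. Suppose that it has an adjoint $\Dop^*:\A\to\A$, for the scalar product of $L^2(\gamma)$, which raises degrees by at most $l$. Then for $d\geq l$ and $x\in\R^n$,
$$\Dop J_d(\cdot,x)=\big(\Dop J_l(\cdot,x)\big)\,J_{d-l}(\cdot,x),$$
where the first factor on the right is a constant.
\end{lem}

\begin{pr}
For $p\in\A_d$, the polynomial $e^{-L/2}p$ is an eigenfunction, with eigenvalue $-d$, of the symmetric operator $L-a\cdot\nabla$. It is thus the only element of $p+\A_{<d}$ orthogonal to $\A_{<d}$. Now $\Dop e^{-L/2}p$ belongs to $\Dop p+\A_{<d-l}$, and is orthogonal to $\A_{<d-l}$ by the hypothesis on $\Dop^*$. So it equals $e^{-L/2}\Dop p$, which gives $[\Dop,L]=0$.

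The operators $\mathsf e=|a|^2/2$, $\mathsf f=-L/2$ and $a\cdot\nabla+D/2$ form an $\mathfrak{sl}_2$-triple, which we let act by commutators. For $p\in\A_d$, the operator $Y=[\Dop,p]$ has weight $d-l$. It satisfies $\ad(\mathsf e)^lY=0$ by the hypothesis on the order, and $\ad(\mathsf f)^{d+1}Y=[\Dop,\ad(\mathsf f)^{d+1}p]=0$. Hence it generates a finite-dimensional module whose highest weights are all strictly less than $d+l$. The vector $\ad(\mathsf f)^dY$ has weight $-d-l$, so it vanishes. This means that $[\Dop,p(T)]=0$.

Consequently, every $p(T)$ with $p\in\A_{d-l}$ maps both sides of the stated identity to the constant $p(x)\,\Dop J_l(\cdot,x)$. By the first fact above, the two sides are equal.
\end{pr}

From now until the end of Section \ref{proof1}, we are in case (R) or (H), $\beta$ is a positive integer and $k=\beta/2$. The {\it eigenvalues} attached to $a$ are the $a_i^2$ in case (R) and the $a_i$ in case (H). We denote by $\gamma_p$ their law under $\gamma$ when $n$ is replaced by $p$, with $m$ unchanged. The next lemma is the Dixon--Anderson construction; see \cite{fr}.

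\begin{lem}\label{DA}
Let $1\leq p\leq n$. Let $(y_1,\ldots,y_{p-1})$ have law $\gamma_{p-1}$, let $t_1,t_2,\ldots$ have law $\chi^2_\beta$, and let $g$ be standard Gaussian, all being independent. Set $Q_y(z)=\prod_{i<p}(z-y_i)$, $y_i=0$ for $i\geq p$, and define the polynomial $Q$ by
$$\frac{Q(z)}{Q_y(z)}=z-\sum_{i\leq m}\frac{zt_i}{z-y_i}\quad{\rm (R)},\qquad\frac{Q(z)}{Q_y(z)}=z-g-\frac12\sum_{i<p}\frac{t_i}{z-y_i}\quad{\rm (H)}.$$
Then the roots $s$ of $Q$ have law $\gamma_p$, and $Q_y(z)=\sum_j\psi_j\prod_{i\neq j}(z-s_i)$, where $\psi$ is independent of $s$ and has the Dirichlet law with parameters $(k,\ldots,k)$.
\end{lem}

\section{Proof of Theorem \ref{T1}}\label{proof1}

\subsection{Preliminaries on the light cone}
Let $\mathcal V=\R\times\R^{\beta+1}$, with elements $\xi=(\xi_0,\vec\xi\,)$ and Euclidean scalar product $(\cdot|\cdot)$. We write $\vec\xi=(\xi_1,\xi_\perp)$ with $\xi_\perp\in\R^\beta$, and
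$$\xi_\pm=\xi_0\pm\xi_1,\qquad \det\xi=\xi_0^2-|\vec\xi\,|^2=\xi_+\xi_--|\xi_\perp|^2 .$$
One should think of $\xi$ as a $2\times2$ Hermitian matrix. A scalar $z$ is identified with $(z,0)$. The light cone $\Nc=\{\xi_0=|\vec\xi\,|\}$ is parametrized by
\begin{equation}\label{uv}
\xi_+=|u|^2,\qquad\xi_-=v^2,\qquad\xi_\perp=vu\qquad(u\in\R^\beta,\ v\geq0),
\end{equation}
and carries the rotation-invariant measure $\ud\nu=\ud\vec\xi/|\vec\xi\,|=2v^{\beta-1}\ud u\,\ud v$.

We use the Bessel operators of the cone \cite{bt,km}, written in the variable $\vec\xi$:
$$K_0=|\vec\xi\,|\,\Delta,\qquad K_j=2(\vec\xi\cdot\nabla+k)\,\partial_j-\xi_j\Delta\quad(1\leq j\leq\beta+1).$$
The definition of $K(\tau)=\sum_{j\geq0}\tau_jK_j$, for $\tau\in\mathcal V$, is covariant under rotations. Up to a rotation, an element $\eta\in\Nc$ has $\eta_+=t^2$, $\eta_-=0$, $\eta_\perp=0$, and the chain rule then gives
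\begin{equation}\label{lap}
K(\eta)=\tfrac{t^2}{2}(K_0+K_1)=\tfrac{t^2}{2}\,\Delta_u\qquad(v\text{ being fixed}).
\end{equation}

Let $\zeta\in\Nc$. If $\zeta_+>0$, then $(\xi|\zeta)=\frac{\zeta_+}{2}|u+v\zeta_\perp/\zeta_+|^2$. So \eqref{lap} gives, for $\tau\in\Nc$ and then for all $\tau$ by linearity,
\begin{equation}\label{eig}
K(\tau)\,e_l(\cdot,\zeta)=(\tau|\zeta)\,e_{l-1}(\cdot,\zeta),\qquad\text{where } e_l(\xi,\zeta)=\frac{(\xi|\zeta)^l}{2^l\,l!\,(k)_l}.
\end{equation}
The $e_l(\cdot,\zeta)$ span the polynomial functions on $\Nc$, because a polynomial on $\mathcal V$ orthogonal to all of them for the Fischer scalar product vanishes on $\Nc$. By \eqref{eig}, the $K_j$ therefore preserve these functions and commute on them. Moreover, for a polynomial $\varphi$ on $\mathcal V$, the operator $\varphi(K)$ depends only on the restriction of $\varphi$ to $\Nc$.

By \eqref{lap} and Pizzetti's formula, the operator
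$$\mathsf T_\eta=\sum_{l\geq0}e_l(K,\eta)$$
acts on polynomials as a Markov kernel. It keeps $v$ and adds to $u$ a uniform vector of the sphere of radius $t$ in $\R^\beta$.

\begin{lem}\label{avg}
Let $q\geq2$ and let $\mathbf K=K^{(1)}+\cdots+K^{(q)}$ act on the polynomials on $\Nc^q$. For $G$ in a dense subset of $\{G\in\mathcal V\,;\,G_0\geq|\vec G|\}$, there are random vectors $\eta_1,\ldots,\eta_q\in\Nc$ with sum $G$, and homogeneous polynomials $\Phi_l$ of degree $l$ on $\mathcal V$, such that
$$\E[\mathsf T_{\eta_1}\otimes\cdots\otimes\mathsf T_{\eta_q}]=\sum_{l\geq0}\Phi_l(\mathbf K).$$
\end{lem}

\begin{pr}
For $\sigma_0>|\vec\sigma|$, a rotation and \eqref{uv} show that $\int e^{-(\sigma|\eta)}\ud\nu(\eta)$ is a constant times $(\det\sigma)^{-k}$. Let the $\eta_i$ be independent, with law proportional to $e^{-(\sigma|\eta)}\ud\nu$, and set $\tau=(\sigma_0,-\vec\sigma)/\det\sigma$. For $\zeta\in\Nc$, we have $\det(\sigma+s\zeta)=(1+2s(\tau|\zeta))\det\sigma$. So $(\zeta|\eta_i)$ is a Gamma variable with shape $k$ and scale $2(\tau|\zeta)$, and $\E\, e_l(\zeta,\eta_i)=(\tau|\zeta)^l/l!$. Define the polynomial function on $\Nc^q$
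$$\Psi_l^G(\zeta)=\E\Big[\sum_{l_1+\cdots+l_q=l}\ \prod_ie_{l_i}(\zeta_i,\eta_i)\ \Big|\ \sum_i\eta_i=G\Big],$$
which does not depend on $\sigma$. Let $\varpi$ be the image of $\nu^{\otimes q}$ under summation. We have just seen that $\int\Psi_l^G(\zeta)e^{-(\sigma|G)}\ud\varpi(G)$ is a multiple of $(\tau|\sum\zeta_i)^l$. Apply a linear form vanishing on the polynomials in $\sum\zeta_i$, and use the injectivity of the Laplace transform. It follows that for $\varpi$-almost every $G$, each $\Psi_l^G$ has the form $\Phi_l(\sum\zeta_i)$. The support of $\varpi$ is the whole solid cone, since $q\geq2$. It remains to substitute $K^{(i)}$ for $\zeta_i$.
\end{pr}

\subsection{Notation for the proof of Theorem \ref{T1}}
Let $q=m$ in case (R) and $q=n-2$ in case (H). A point of the space $\Xc$ consists of $(y_1,\ldots,y_{n-2})$ in the support of $\gamma_{n-2}$, of $(\xi^1,\ldots,\xi^q)\in\Nc^q$ and, in case (H) only, of $h\in\mathcal V$. We set $y_i=0$ for $i>n-2$ and
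$$P(z)=z-\sum_{i=1}^q\frac{z\,\xi^i}{z-y_i}\quad\text{(R)},\qquad P(z)=z-h-\frac12\sum_{i=1}^q\frac{\xi^i}{z-y_i}\quad\text{(H)},$$
$$Q_y(z)=\prod_{i=1}^{n-2}(z-y_i),\qquad Q(z)=Q_y(z)\det P(z).$$
For actual matrices, $y$ is the spectrum once two rows (and, in case (H), two columns) are removed, $P$ is a Schur complement, and $Q$ is the characteristic polynomial.

We put a probability measure on $\Xc$ by taking independent coordinates: $y$ has law $\gamma_{n-2}$, each $\xi^i$ has law proportional to $e^{-\xi_0}\ud\nu$, and $h$ has density proportional to $e^{-(h|h)}$. In the coordinates \eqref{uv}, $u_i$ is a standard Gaussian vector and $v_i^2$ is an independent $\chi^2_\beta$ variable.

Let $\Pc$ be the algebra of functions on $\Xc$ generated by the coefficients of $Q_y$ and of the expansion of $P$ at infinity. Equivalently, it is generated by the power sums of $y$ and the coordinates of $h$ and of the vectors $\Xi_l=\sum_iy_i^l\,\xi^i$, $l\geq0$. We grade it by $\deg\xi^i=2$, $\deg h=1$, and $\deg y_i=2$ in case (R), $\deg y_i=1$ in case (H).

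\subsection{Proof of Theorem \ref{T1}: a) The conditional expectation preserves polynomials}

\begin{lem}\label{cond}
The function $Q$ is a monic polynomial, whose roots are the eigenvalues attached to a point $a\in C$ with law $\gamma$. This embeds $\A$ in $\Pc$ as a graded algebra, and $\Pi=\E[\,\cdot\,|\,a]$ maps $\Pc_d$ into $\A_d$ for all $d$.
\end{lem}

\begin{pr}
Let $u$ be the $q\times\beta$ matrix with rows $u_i$, and $v$ the column with entries $v_i$. We define a real symmetric matrix $S$ of size $n-1$, an $(n-1)\times\beta$ matrix $Z$ and a number $g$. In case (R), let $X$ be the $(n-1)\times m$ matrix obtained by putting the row $v^t$ under $[\diag(\sqrt{y_1},\ldots,\sqrt{y_{n-2}})\ \ 0]$, and set
$$S=XX^t,\qquad Z=Xu,\qquad g=\Tr u^tu.$$
In case (H), set
$$S=\begin{bmatrix}\diag(y)&v/\sqrt2\\ v^t/\sqrt2&h_-\end{bmatrix},\qquad Z=\begin{bmatrix}u/\sqrt2\\ h_\perp\end{bmatrix},\qquad g=h_+ .$$
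Let $e$ be the last basis vector of $\R^{n-1}$ and $R_z=(z-S)^{-1}$. Then $Q_yP_-=\det(z-S)$ and
\begin{equation}\label{schur}
P_-=\frac1{e^tR_ze},\qquad \frac{P_\perp}{P_-}=-e^tR_zZ,\qquad P_+-\frac{|P_\perp|^2}{P_-}=z-g-\Tr Z^tR_zZ .
\end{equation}
Indeed, for $\beta=1$ these are Schur's formulas for $\left[\begin{smallmatrix}S&Z\\ Z^t&g\end{smallmatrix}\right]$. For general $\beta$, one applies them to each column of $Z$ and sums the quadratic terms. In particular,
\begin{equation}\label{secular}
Q(z)=\det(z-S)\,\big(z-g-\Tr Z^tR_zZ\big).
\end{equation}

Let $s_j$ be the eigenvalues of $S$. In an orthonormal eigenbasis, let $\epsilon_j$ be the coordinates of $e$ and $Z_j\in\R^\beta$ the rows of $Z$. By Lemma \ref{DA}, $s$ has law $\gamma_{n-1}$ and $(\epsilon_j^2)$ is an independent Dirichlet vector. Given $S$, the $Z_j$ are independent isotropic Gaussian vectors, whose coordinates have variance $s_j$ in case (R) and $1/2$ in case (H). Independently of them, $g-\sum|Z_j|^2/s_j$ has law $\chi^2_{\beta(m-n+1)}$ in case (R), and $g$ is standard Gaussian in case (H).

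So Lemma \ref{DA} applies to \eqref{secular}, and the roots of $Q$ have law $\gamma_n$. Thus $a$ is defined almost surely, hence on all of $\Xc$ by continuity. Moreover, $\omega=(\epsilon_jZ_j/|Z_j|)_j$ is uniform on the unit sphere of $(\R^\beta)^{n-1}$ and independent of $(s,(|Z_j|)_j,g)$, which determines $a$.

By \eqref{schur}, every element of $\Pc$ is a polynomial in $g$, in the sums $\sum_js_j^l$ and $\sum_js_j^l|Z_j|^2$, and in
$$e^tS^le=\sum_js_j^l|\omega_j|^2,\qquad e^tS^lZ=\sum_js_j^l|Z_j|\,\omega_j\qquad(l\geq0).$$
We first integrate over $\omega$. A monomial in the last two families is homogeneous in $\omega$, so up to a constant we may replace $\omega$ by a standard Gaussian vector. By Wick's formula, the result is a polynomial in the sums $\sum_js_j^l$ (closed chains of contractions) and $\sum_js_j^l|Z_j|^2$ (open chains). By \eqref{secular}, these sums and $g$ are polynomials in the coefficients of $Q$ and of $\det(z-S)$.

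At last, if $\la_i$ are the roots of $Q$, Lemma \ref{DA} gives $\det(z-S)=\sum_j\psi_j\prod_{i\neq j}(z-\la_i)$, with $\psi$ exchangeable and independent of $a$. Integrating over $\psi$ leaves a symmetric polynomial in the $\la_i$. All these steps respect the grading.
\end{pr}

\subsection{Proof of Theorem \ref{T1}: b) Construction of the measure}
Let us check that $\mathbf K(\tau)$ and its adjoint in $L^2(\Xc)$ preserve $\Pc$. The algebra $\Pc$ and the measure on $\Xc$ are invariant under rotations of $\mathcal V$, and $\Nc$ spans $\mathcal V$. By \eqref{lap}, it is then enough to consider $\sum_i\Delta_{u_i}$, whose adjoint is
$$\sum_i\big(\Delta_{u_i}-2u_i\cdot\nabla_{u_i}+|u_i|^2-\beta\big).$$
If $\ell,\ell'$ are linear forms in $\xi$, then $\Delta_u\ell$ is constant, while $\nabla_u\ell\cdot\nabla_u\ell'$ and $u\cdot\nabla_u\ell$ are linear forms in $\xi$. Applied to the generators $\Xi_l$, this proves the claim. We also see that $\mathbf K(\tau)$ lowers degrees by $2$ and that its adjoint raises them by at most $2$. The derivatives $\partial_h$ have the same properties, with $1$ in place of $2$.

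Fix $G$ and $(\eta_i)$ as in Lemma \ref{avg} and, in case (H), fix $h'\in\mathcal V$. Let $\mathsf T$ be the Markov kernel on $\Xc$ which keeps $y$, draws $(\eta_i)$, moves each $\xi^i$ by $\mathsf T_{\eta_i}$, and adds $h'$ to $h$. By Lemma \ref{avg}, it acts on $\Pc$ as $\sum_l\varphi_l(\mathbf K,\partial_h)$, where $\varphi_l$ is homogeneous of degree $l$ when $\mathbf K$ counts for $2$ and $\partial_h$ for $1$. The map $\Pi$ is $\A$-linear and graded, so
$$\Dop_l=\Pi\circ\varphi_l(\mathbf K,\partial_h):\A\to\A$$
satisfies the hypotheses of Lemma \ref{crit}, with $\Dop_l^*=\Pi\circ\varphi_l(\mathbf K,\partial_h)^*$.

The kernel $\mathsf T$ sends the origin of $\Xc$ to $y=0$, $\xi^i=\eta_i$, $h=h'$. At such a point, $Q(z)$ equals
\begin{equation}\label{Qb}
z^{n-2}\det(z-G)\quad\text{(R)},\qquad z^{n-4}\det(z^2-zh'-G/2)\quad\text{(H)}.
\end{equation}
Let $b\in C$ be the corresponding spectrum, which is not random. For $f\in\A_l$, the constant $\Dop_lf$ equals $(\mathsf Tf)(0)=f(b)$. Hence Lemma \ref{crit} gives
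\begin{equation}\label{graded}
\Pi\,\mathsf T\,J_d(\cdot,x)=\sum_{l=0}^dJ_l(b,x)\,J_{d-l}(\cdot,x).
\end{equation}

Now draw a point of $\Xc$ from the conditional law given $a$, move it by $\mathsf T$, and let $\mu_{a,b}$ be the law of the new spectrum $c$. The first coefficients of $Q$ show that
$$|a|^2=\sum_iy_i+2\sum_i\xi^i_0\quad\text{(R)},\qquad|a|^2=\sum_iy_i^2+2(h|h)+2\sum_i\xi^i_0\quad\text{(H)}.$$
The kernel $\mathsf T_\eta$ changes $\sqrt{2\xi_0}=|(u,v)|$ by at most $\sqrt{2\eta_0}$, so $|c|\leq|a|+|b|$ by the triangle inequality. Summing \eqref{graded} over $d$, we get \eqref{prod} for $\gamma$-almost every $a$ and all real $x$, hence all complex $x$.

By weak compactness, the set of pairs $(a,b)$ for which the conclusion of the theorem holds is closed. It thus contains every $a$, together with every $b$ given by \eqref{Qb} with $G_0\geq|\vec G|$. Taking $G_\perp=h'_\perp=0$, with $G_\pm\geq0$ and $h'_\pm\in\R$ arbitrary, the polynomials \eqref{Qb} become
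$$z^{n-2}\prod_\pm(z-G_\pm),\qquad z^{n-4}\prod_\pm(z^2-h'_\pm z-G_\pm/2).$$
These give all the vectors $b$ of the statement.\hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{proof2}

\subsection{Preliminaries}
A submanifold of a Euclidean space is {\it isoparametric} if its normal bundle is flat and its principal curvatures along each parallel normal field are constant. For a compact connected one, Terng \cite{te} proved the following.
\begin{itemize}
\item The focal points in a normal space form the mirrors of a finite reflection group, each mirror having a positive integer multiplicity.
\item The submanifold splits as a product along the irreducible components of this group.
\item Each homogeneous invariant polynomial on the normal space extends to a homogeneous polynomial of the same degree, constant on the parallel submanifolds.
\end{itemize}
The irreducible data which occur are exactly those listed in Theorem \ref{T2}. In rank $1$, the submanifolds are spheres. In rank $2$, the restrictions are due to Cartan, M\"unzner, Abresch and Stolz \cite{ca,mu,ab,sz}, and the examples come from symmetric spaces and from \cite{fkm}. In rank at least $3$, Thorbergsson \cite{th} proved that the submanifold is a principal isotropy orbit of a symmetric space.

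Let us call a map $\la:\R^N\to C$ {\it polynomial} if $p\circ\la$ is a homogeneous polynomial of degree $d$ for each $p\in\A_d$. A system of basic invariants maps $C$ homeomorphically onto a closed set, and is a diffeomorphism on the interior of $C$. So a locally bounded sequence of polynomial maps on $\R^N$ has a subsequence converging to a polynomial map.

\subsection{The condition is sufficient}
Take the product of the submanifolds attached to the components, and add to the ambient space the orthogonal complement of their roots. The parallel submanifolds define a polynomial map $\La:\R^D\to C$. Their volumes are proportional to $w$. So $\La$ maps the standard Gaussian law to $\gamma$, and
\begin{equation}\label{inter}
\Delta(p\circ\La)=(Lp)\circ\La\qquad(p\in\A).
\end{equation}
If the $G_i$ are independent standard Gaussian vectors of $\R^D$, then $\La_u=\La(\sum u_iG_i)$ satisfies \eqref{field}.

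\subsection{The condition is necessary: a) Reconstruction of the space of matrices}
Let a Gaussian field of spectra be given. We construct a polynomial map satisfying \eqref{inter}. The treatment of the quadratic invariant below is in the spirit of the ergodic method of Olshanski and Vershik \cite{ov}.

Set $\la(v)=|v|\La_{v/|v|}$ for $v\in\R^N$, and $H_p=e^{-L/2}p$ for $p\in\A_d$. We have $M_\rho H_p=\rho^dH_p$. By \eqref{field}, the random variables $|v|^dH_p(\La_{v/|v|})$ have, up to a constant, the same scalar products as the tensors $v^{\otimes d}$. So they depend linearly on $v^{\otimes d}$. Since $p=\sum_jH_{L^jp}/(2^jj!)$, the function $v\mapsto p(\la(v))$ is a homogeneous polynomial of degree $d$ with coefficients in $L^2$. Using a countable dense set of vectors $v$, we obtain a version of $\la$ which is almost surely a polynomial map. Put $\la_N(X)=\la(X/\sqrt N)$.

Let $g,g'$ be standard Gaussian vectors of $\R^N$ with correlation $\rho$, independent of the field. By \eqref{field} and the law of large numbers,
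\begin{equation}\label{lim}
\E[f(\la_N(g))f'(\la_N(g'))]\underset{N\to\infty}{\longrightarrow}\int f\cdot M_\rho f'\,\ud\gamma\qquad(f,f'\in\A).
\end{equation}
Note that $M_0f'$ is the constant $\int f'\ud\gamma$, by \eqref{field} with $f=1$. Let $\E_g$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm in $g$ alone, and let $\mathsf M$ be the Euclidean Mehler operator with correlation $1/2$. We apply \eqref{lim} with $\rho=0$, and then with $\rho=1/4,1/2,1$. We get, in probability,
\begin{equation}\label{two}
\E_gf(\la_N(g))\to\int f\,\ud\gamma,\qquad\|(\mathsf M-2^{-d})(H_p\circ\la_N)\|\to0.
\end{equation}
We pass to a subsequence and fix an outcome for which \eqref{two} holds for all $f$ and $p$.

After a rotation, $|\la_N(X)|^2=\sum_is_iX_i^2$ with $s_1\geq s_2\geq\cdots\geq0$. Under $\gamma$, the variable $|a|^2$ has law $\chi^2_D$. Comparing cumulants in \eqref{two}, we get $\sum_is_i^j\to D$ for all $j\geq1$, and so $\sum_is_i(1-s_i)^2\to0$. It follows that $D$ is an integer, that $s_1,\ldots,s_D\to1$, and that $\sum_{i>D}s_i\to0$.

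Write $X=X'+X''$ with $X'\in\R^D$ and $X''\perp\R^D$, and set $r=|\la_N(X')|$, $\eps=|\la_N(X'')|$. For $p\in\A_d$, the polynomial $t\mapsto p(\la_N(X'+tX''))$ has degree at most $d$ and is bounded by a constant times $(r^2+t^2\eps^2)^{d/2}$. Markov's inequality for polynomials, on $|t|\leq(r+\eps)/\eps$, gives
$$|p(\la_N(X))-p(\la_N(X'))|\leq C_p\,\eps\,(r+\eps)^{d-1},$$
with $C_p$ independent of $N$. For $X=g$, the right-hand side tends to $0$ in $L^2$.

Let $\La:\R^D\to C$ be a limit point of the restrictions of $\la_N$. Then $|\La(X)|=|X|$, and \eqref{two} gives $\E f(\La(g))=\int f\ud\gamma$ and $\mathsf M(H_p\circ\La)=2^{-d}H_p\circ\La$. The last equation means that $H_p\circ\La=e^{-\Delta/2}(p\circ\La)$. Its component of degree $d-2$ is \eqref{inter}.

\subsection{The condition is necessary: b) The fibers are isoparametric}
The functions $p\circ\La$ form a Laplacian algebra in the sense of Mendes and Radeschi \cite{mr}. In our case, its geometry can be found directly.

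Let $\Omega$ be the preimage of the interior of $C$. It is nonempty, as one sees by taking $f=\prod_\alpha\langle\alpha,\cdot\rangle^2$ above, and $\La$ is smooth on $\Omega$. Applying \eqref{inter} to the basic invariants and to their products, we find on $\Omega$
\begin{equation}\label{sub}
\ud\La\,(\ud\La)^t=I_n,\qquad\Delta\La=\sum_{\alpha\in R_+}\frac{m_\alpha\,\alpha}{\langle\alpha,\La\rangle}.
\end{equation}
For $\theta\in\R^n$, let $\mathbf n_\theta$ and $S_\theta$ be the gradient and the Hessian of $\langle\theta,\La\rangle$. A gradient field of constant length has straight integral curves, so $\La(X+\mathbf n_\theta(X))=\La(X)+\theta$ for small $\theta$. Differentiating in $\theta$, we see that $\ud\La$, taken at $X+\mathbf n_\theta(X)$, maps $\mathbf n_{\theta'}(X)$ to $\theta'$. These two vectors have the same length, so \eqref{sub} forces
\begin{equation}\label{par}
\mathbf n_{\theta'}(X+\mathbf n_\theta(X))=\mathbf n_{\theta'}(X).
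\end{equation}
Hence the symmetric matrix $S_{\theta'}$ vanishes on the normal space of the fiber, and its range is tangent to the fiber. The fields $\mathbf n_\theta$ are therefore parallel normal fields along the fibers, with shape operators $-S_\theta$.

Differentiating \eqref{par} in $X$ gives $S_\theta(X+t\mathbf n_\theta(X))=S_\theta(X)(1+tS_\theta(X))^{-1}$ for small $t$. Let $a=\La(X)$ and let $\kappa_j$ be the eigenvalues of $S_\theta(X)$. Taking traces and using \eqref{sub}, we get
$$\sum_j\frac{\kappa_j}{1+t\kappa_j}=\sum_{\alpha\in R_+}\frac{m_\alpha\langle\alpha,\theta\rangle}{\langle\alpha,a\rangle+t\langle\alpha,\theta\rangle}.$$
We compare the poles of these rational functions, first for generic $\theta$. The $m_\alpha$ are nonnegative integers, and the eigenvalues of $S_\theta$ on the tangent space are the numbers $\langle\alpha,\theta\rangle/\langle\alpha,a\rangle$, with multiplicities $m_\alpha$. They are constant along the fiber.

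Each connected component of $\La^{-1}(a)$ is thus a compact isoparametric submanifold. Its focal hyperplanes are the mirrors of the roots with $m_\alpha>0$, with multiplicities $m_\alpha$. The classification recalled above ends the proof.\hfill$\square$

\end{document}
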